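\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage[margin=2.8cm]{geometry}
\setlist{nosep}
\setenumerate[1]{label={(\arabic*)}}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\nz}[1]{\|#1\|_{0}}
\newcommand{\cadlag}{c\`{a}dl\`{a}g}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\title{\Large Necessary and Sufficient Conditions for the Regularization of Cylindrical Processes in the Dual of a Nuclear Space}
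\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a cylindrical process in the dual of a nuclear space $\Phi$ whose real-valued projections have continuous or \cadlag{} versions. We characterize the existence of a regular version with the same path property in $\Phi'_\beta$. If $\Phi$ is a barrelled quasi-(LB)-space, continuity in the test function at a dense set of times is enough, and this property singles out the barrelled nuclear spaces among all quasi-(LB)-spaces. On any given nuclear space, the regularization theorem holds under the usual equicontinuity hypothesis if and only if it holds without it. It fails on a complete ultrabornological nuclear space, so the most general statements in the literature need correction. Finally, on every barrelled nuclear space a finite first moment of the scalar suprema suffices, and the order of this moment is optimal.
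\end{abstract}

\section{Introduction}

A random distribution is often given in cylindrical form: to each test function $\phi$ there corresponds a real random variable $X(\phi)$, linear in $\phi$, and these variables have to be assembled into a random element of the dual space. When the space $\Phi$ of test functions is nuclear, the theorems of Minlos \cite{Minlos} and of It\^{o} and Nawata \cite{ItoNawata} show that continuity of $X$ in probability is all that is required.

For a process $X=\{X_t\}_{t\ge0}$ one also wants regular paths. Mitoma \cite{Mitoma} proved that a process in the dual of a nuclear Fr\'echet space has a continuous or \cadlag{} version as soon as each of its real-valued projections has one. Extensions were given by Fouque \cite{Fouque}, Martias \cite{Martias} and Fernique \cite{Fernique90}. The most general statements are those of Fonseca-Mora. Theorem 3.2 of \cite{FM} asserts Mitoma's conclusion for a cylindrical process over an arbitrary nuclear space, provided that the family $\{X_t:t\le T\}$ is equicontinuous for every $T$. Corollary 3.11 of \cite{FM} asserts that continuity of each $X_t$ is enough when $\Phi$ is ultrabornological. The first statement is extended to locally convex spaces, by means of the Sazonov topology, in \cite{FM2}.

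In this paper we determine when these conclusions hold and remove the equicontinuity hypothesis whenever they do. Our main result (Theorem \ref{theoMain}) gives necessary and sufficient conditions on the process, valid over every nuclear space. It also shows that continuity of $X_t$ at a dense set of times suffices over every barrelled nuclear quasi-(LB)-space. This class contains the usual spaces of test functions and distributions, and every complete barrelled nuclear space with a web. The key step is an extension of Banach's continuity principle for maximal operators to spaces in which Baire's theorem is not available.

The result is sharp in two senses. The assertion of \cite[Theorem 3.2]{FM} is true on a quasi-(LB)-space if and only if the space is nuclear and barrelled (Theorem \ref{theoConverse}). On an arbitrary nuclear space, it is true if and only if it is true without equicontinuity (Theorem \ref{theoAllSpaces}).

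One would like to drop the quasi-(LB) hypothesis, at least for complete barrelled spaces. This is impossible. We construct a separable, complete, ultrabornological nuclear space and an equicontinuous process in its dual, with continuous projections, all of whose versions have unbounded paths (Theorem \ref{theoCounter}). In particular, the three statements from \cite{FM,FM2} quoted above are false in the generality in which they are formulated. What remains true on every barrelled nuclear space is a moment criterion, for which we find the exact threshold.

Section \ref{secPrelim} fixes the terminology, and Section \ref{secMain} contains the proof of the main result. In Section \ref{secSpaces} we characterize the spaces on which the regularization theorem holds. The counterexample is constructed in Section \ref{secCounter}. Section \ref{secMoments} treats processes with moments, including Gaussian processes and martingales.

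\section{Preliminaries}\label{secPrelim}

\subsection{Nuclear Spaces and Quasi-(LB)-Spaces}

Throughout, $\Phi$ is a real Hausdorff locally convex space, $\Phi'_\beta$ is its strong dual, and $f[\phi]$ is the pairing. Standard facts on these spaces can be found in \cite{Jarchow}. We recall that $\Phi$ is \emph{barrelled} if every barrel is a neighbourhood of zero or, equivalently, if every lower semicontinuous semi-norm is continuous.

A semi-norm $p$ is \emph{separable} if $(\Phi,p)$ is separable. For a continuous Hilbertian semi-norm $p$, let $\Phi_p$ be the associated Hilbert space and $\Phi'_p\subseteq\Phi'$ its dual, with norm $p'$. If $p\le q$, the canonical map $\Phi_q\to\Phi_p$ is denoted by $i_{p,q}$. The space $\Phi$ is \emph{nuclear} if every continuous semi-norm is bounded by a continuous Hilbertian semi-norm $p$ such that $i_{p,q}$ is Hilbert--Schmidt for some continuous Hilbertian $q\ge p$. All continuous semi-norms are then separable.

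A \emph{weaker countably Hilbertian topology} $\theta$ on $\Phi$ is one generated by an increasing sequence $\{p_n\}$ of continuous separable Hilbertian semi-norms. The space $\Phi_\theta=(\Phi,\theta)$ is separable, and the dual of its completion $\widetilde{\Phi_\theta}$ is $\bigcup_n\Phi'_{p_n}$. The inclusions $\Phi'_{p_n}\to(\widetilde{\Phi_\theta})'_\beta\to\Phi'_\beta$ are continuous. By the Banach--Steinhaus theorem, a bounded subset of $(\widetilde{\Phi_\theta})'_\beta$ is bounded in some $\Phi'_{p_n}$.

A \emph{Banach disk} is a bounded absolutely convex set whose span is complete for its Minkowski functional. Sequences of integers are ordered coordinatewise.

\begin{defi}[Valdivia \cite{Valdivia}]
$\Phi$ is a \emph{quasi-(LB)-space} if it is covered by Banach disks $A_\alpha$, $\alpha\in\N^\N$, such that $A_\alpha\subseteq A_\beta$ whenever $\alpha\le\beta$.
\end{defi}

\begin{exam}
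The class contains the Fr\'echet spaces and the sequentially complete webbed spaces, and it is stable under closed subspaces, separated quotients, countable products and countable direct sums \cite{Valdivia}. Barrelled nuclear members include $\mathscr S$, $\mathscr S'$, $\mathscr D(U)$, $\mathscr D'(U)$, the multiplier space $\mathscr O_M$, the space of real analytic functions on an open set $U\subseteq\R^d$, and all Hausdorff countable inductive limits of nuclear Fr\'echet spaces.
\end{exam}

Write $\alpha|k=(\alpha_1,\dots,\alpha_k)$, and for $s\in\N^k$ put $C_s=\bigcup\{A_\alpha:\alpha|k=s\}$. This is a directed union, so $C_s$ is absolutely convex. We have $C_s\subseteq C_{s'}$ if $s\le s'$ have the same length, and $C_s=\bigcup_nC_{(s,n)}$. Moreover,
\begin{equation}\label{eqDiagonal}
\text{if }\phi_k\in C_{\alpha|k}\text{ for all }k,\text{ then }\{\phi_k:k\in\N\}\subseteq A_\beta\text{ for some }\beta .
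\end{equation}
Indeed, $\phi_k\in A_{\beta^k}$ with $\beta^k|k=\alpha|k$, and $\beta=\sup_k\beta^k$ is finite in each coordinate.

\subsection{Cylindrical Processes and Maximal Operators}

Probability spaces $(\Omega,\mathscr F,\Prob)$ are complete. The space $L^0$ of real random variables is metrized by $\nz{Z}=\Exp(\abs Z\wedge1)$. A \emph{cylindrical random variable} is a linear map $\Phi\to L^0$, and a \emph{cylindrical process} is a family $X=\{X_t\}_{t\ge0}$ of such maps.

We call $X$ \emph{scalarly continuous} (respectively \emph{scalarly \cadlag}) if each real process $X(\phi)$ has a continuous (respectively \cadlag) version. We always work with these versions, which depend linearly on $\phi$ up to indistinguishability, and we put
\[
X_T^*(\phi)=\sup_{0\le t<T}\abs{X_t(\phi)} .
\]
By right-continuity, $t$ may be restricted here to any countable dense set.

\begin{defi}
A \emph{regular continuous} (respectively \emph{\cadlag}) \emph{version} of $X$ is a process $Y$ that is $(\widetilde{\Phi_\theta})'_\beta$-valued and continuous (respectively \cadlag) for some weaker countably Hilbertian topology $\theta$, and satisfies $Y_t[\phi]=X_t(\phi)$ a.s.\ for all $t$ and $\phi$.
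\end{defi}

The existence of such a version is the conclusion of \cite[Theorem 3.2]{FM}. Its paths are in particular continuous (respectively \cadlag) in $\Phi'_\beta$. It is unique up to indistinguishability, because two such versions take values in the dual of a common $\Phi_\theta$ and agree a.s.\ at all rational times on a countable $\theta$-dense set.

Let $\eta_n$ be cylindrical random variables such that $M(\phi)=\sup_n\abs{\eta_n(\phi)}$ is a.s.\ finite for each $\phi$. We call $M:\Phi\to L^0$ a \emph{supremum map}, and a \emph{maximal operator} if each $\eta_n$ is continuous. The function $\phi\mapsto\nz{M(\phi)}$ is subadditive, so $M$ is continuous if it is continuous at zero. For a maximal operator this function is lower semicontinuous, being a supremum of continuous functions. We say that $M$ is \emph{separable} if the pseudo-metric $\nz{M(\phi-\psi)}$ on $\Phi$ is separable.

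\begin{lemm}[Banach's principle \cite{Banach}]\label{lemmBanach}
Every maximal operator on a Baire locally convex space is continuous.
\end{lemm}

\begin{proof}
The closed sets $\{\phi:\nz{M(\phi/n)}\le\epsilon\}$, $n\in\N$, cover the space, so one of them has an interior point. Hence $\nz{M(\phi)}\le2\epsilon$ on a neighbourhood of zero.
\end{proof}

A supremum map $M$ is \emph{dominated} if for every $\epsilon>0$ there are a continuous separable Hilbertian semi-norm $q$ and an event $\Omega_0$ with $\Prob(\Omega_0)\ge1-\epsilon$ such that, for each $\phi$, $M(\phi)\le q(\phi)$ a.s.\ on $\Omega_0$. A dominated map is continuous, since $\nz{M(\phi)}\le\epsilon+q(\phi)$.

\begin{lemm}\label{lemmNecessary}
If $X$ has a regular \cadlag{} version, then every $X_T^*$ is dominated.
\end{lemm}

\begin{proof}
Let $Y$ be the version and let $\{p_n\}$ generate $\theta$. Almost every path is bounded on $[0,T]$ in $(\widetilde{\Phi_\theta})'_\beta$. Therefore the sets
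\[
\{\omega:\abs{Y_t(\omega)[\phi]}\le np_n(\phi)\text{ for all }t<T,\ \phi\in\Phi\}
\]
increase to a set of probability one. They are measurable, because it suffices to test rational $t$ and a countable $\theta$-dense set of $\phi$.
\end{proof}

\section{The Regularization Theorem}\label{secMain}

We can now state our main result. Stopping times refer to the completed filtration generated by the variables $X_s(\phi)$, $s\le t$, $\phi\in\Phi$.

\begin{theo}[Regularization Theorem]\label{theoMain}
Let $\Phi$ be a nuclear space and let $X$ be a scalarly continuous (respectively \cadlag) cylindrical process. The following are equivalent:
\begin{enumerate}
\item $X$ has a regular continuous (respectively \cadlag) version.
\item For every $T>0$, the map $X_T^*:\Phi\to L^0$ is continuous.
\item For every $T>0$, the maps $X_\tau:\Phi\to L^0$ are equicontinuous, where $\tau$ ranges over the stopping times with finitely many values in $[0,T]$.
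\end{enumerate}
If $\Phi$ is a barrelled quasi-(LB)-space, a Baire space, or a product of any family of such spaces, then they are also equivalent to:
\begin{enumerate}[resume]
\item $X_t:\Phi\to L^0$ is continuous for all $t$ in some dense subset of $[0,\infty)$.
\end{enumerate}
When (1) holds, there are continuous Hilbertian semi-norms $p_k$ such that, on each bounded interval, almost every path of the version is continuous (respectively \cadlag) in one of the Hilbert spaces $\Phi'_{p_k}$.
\end{theo}

The heart of the proof is the following proposition, which does not require nuclearity.

\begin{prop}\label{propBanach}
Every maximal operator on a barrelled quasi-(LB)-space is continuous.
\end{prop}

The difficulty is that $L^0$ is not locally convex, so the sets $\{\nz{M}\le\epsilon\}$ need not be barrels. We shall find one large event on which $M$ is bounded in probability on each member of a countable convex cover of $\Phi$. This takes two lemmas. The first is modelled on the decomposition of Brannath and Schachermayer \cite{BS} for convex subsets of $L^0_+$.

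\begin{lemm}\label{lemmDecomp}
Let $M$ be a supremum map. To each non-empty absolutely convex set $C\subseteq\Phi$ one can assign an event $N(C)$ such that:
\begin{enumerate}
\item $N(C)\subseteq N(C')$ a.s.\ if $C\subseteq C'$;
\item $\{\one_{\Omega\setminus N(C)}M(\phi):\phi\in C\}$ is bounded in probability;
\item for every $\lambda>0$ there is $\phi\in C$ with $\Prob(M(\phi)>\lambda)\ge\Prob(N(C))/4$.
\end{enumerate}
\end{lemm}

\begin{proof}
Call an event \emph{bad} if $\sup_ja_jM(\phi_j)=\infty$ a.s.\ on it, for some $\phi_j\in C$ and $a_j\ge0$ with $\sum_ja_j\le1$. A countable union of bad events is bad: multiply the coefficients for the $i$-th event by $2^{-i}$ and merge the sequences. So there is a bad event $N=N(C)$ of maximal probability, and it contains every bad event a.s. This gives (1).

If (2) fails, there are $\delta>0$ and $\phi_j\in C$ such that the events $\{M(\phi_j)>4^j\}\setminus N$ have probability at least $\delta$. Their upper limit is a bad event of probability at least $\delta$ that is disjoint from $N$, a contradiction.

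For (3), take $a_j,\phi_j$ that show $N$ to be bad. For some $m$, the event $E=\{\max_{j\le m}a_jM(\phi_j)>\lambda\}$ has probability at least $\Prob(N)/2$. For $\sigma\in\{-1,1\}^m$ put $\phi_\sigma=\sum_{j\le m}\sigma_ja_j\phi_j\in C$. If $\sigma'$ differs from $\sigma$ only in the $j$-th sign, then $2a_jM(\phi_j)\le M(\phi_\sigma)+M(\phi_{\sigma'})$ a.s. Hence, a.s.\ on $E$, at least half of the $\sigma$ satisfy $M(\phi_\sigma)>\lambda$. Averaging over $\sigma$ gives (3).
\end{proof}

The second lemma combines the argument of Choquet's capacitability theorem \cite{Choquet} with compactness. Let $S=\bigcup_{k\ge1}\N^k$.

\begin{lemm}\label{lemmUniform}
Let $N_s$, $s\in S$, be events such that, almost surely, $N_{(s,n)}\subseteq N_s$ for all $s,n$, and $N_s\subseteq N_{s'}$ whenever $s\le s'$ have the same length. Suppose that $\Prob(N_{\alpha|k})\to0$ as $k\to\infty$ for every $\alpha\in\N^\N$. Then for each $\epsilon>0$ there is an event $\Omega_0$ with $\Prob(\Omega_0)\ge1-\epsilon$ such that
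\[
\text{for every }\alpha\in\N^\N\text{ there is }k\text{ with }\Omega_0\cap N_{\alpha|k}=\emptyset .
\]
\end{lemm}

\begin{proof}
Let $\mu$ be the law of $\chi=(\one_{N_s})_{s\in S}$ on the compact metric space $\{0,1\}^S$. It is carried by the closed set $Z$ of all $z$ with the two monotonicity properties. Put
\[
B=\{z\in Z:\text{there is }\alpha\text{ with }z(\alpha|j)=1\text{ for all }j\}.
\]
For $s\in\N^k$, let $B_s$ be defined in the same way with the extra requirement $\alpha|k\le s$. As $n\to\infty$ we have $B_{(n)}\uparrow B$ and $B_{(s,n)}\uparrow B_s$. Monotonicity gives $B_s\subseteq\{z:z(s)=1\}$.

The outer measure $\mu^*$ is continuous along increasing sequences. So if $\mu^*(B)>\delta>0$, we can choose $\alpha$ recursively with $\mu^*(B_{\alpha|k})>\delta$ for all $k$. Then $\Prob(N_{\alpha|k})>\delta$ for all $k$, contrary to the hypothesis. Thus $B$ is a null set, and there is a compact set $K\subseteq Z\setminus B$ with $\mu(K)\ge1-\epsilon$.

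For each $\alpha$, the compact sets $\{z\in K:z(\alpha|k)=1\}$ decrease in $k$ and have empty intersection. One of them is therefore empty, and we may take $\Omega_0=\chi^{-1}(K)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propBanach}]
Let $M$ be a maximal operator. By Lemma \ref{lemmBanach}, applied on the Banach space spanned by $A_\beta$, each set $M(A_\beta)$ is bounded in probability.

Put $N_s=N(C_s)$. These events have the monotonicity properties of Lemma \ref{lemmUniform}. Suppose that $\Prob(N_{\alpha|k})\ge\delta>0$ for some $\alpha$ and all $k$. Lemma \ref{lemmDecomp}(3) gives $\phi_k\in C_{\alpha|k}$ with $\Prob(M(\phi_k)>k)\ge\delta/4$. By \eqref{eqDiagonal} all $\phi_k$ lie in one $A_\beta$, which is impossible. So Lemma \ref{lemmUniform} applies.

Fix $\epsilon>0$, take $\Omega_0$ from that lemma, and list as $s_1,s_2,\dots$ the $s\in S$ with $\Omega_0\cap N_s=\emptyset$. The sets $C_{s_i}$ cover $\Phi$. The function $\rho(\phi)=\nz{\one_{\Omega_0}M(\phi)}$ is subadditive and lower semicontinuous. By Lemma \ref{lemmDecomp}(2) there are $c_i>0$ such that $\rho\le2^{-i}\epsilon$ on $c_iC_{s_i}$. The set
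\[
V=\bigcup_m\,(c_1C_{s_1}+\dots+c_mC_{s_m})
\]
is absolutely convex and absorbing, and $\rho\le\epsilon$ on its closure. This closure is a barrel, hence a neighbourhood of zero, and on it $\nz{M(\phi)}\le2\epsilon$.
\end{proof}

\begin{lemm}\label{lemmProduct}
If every maximal operator on $\Phi_i$ is continuous for each $i\in I$, then the same holds on $\prod_{i\in I}\Phi_i$.
\end{lemm}

\begin{proof}
A continuous linear map from the product into the metrizable space $L^0$ depends on countably many coordinates. So we may assume that $I=\N$. By subadditivity, it suffices to find for each $\epsilon>0$ an $m$ such that $\nz{M(\phi)}\le\epsilon$ whenever the first $m$ coordinates of $\phi$ vanish. If there is no such $m$, choose a counterexample $\phi^m$ for each $m$. The map $a\mapsto\sum_ma_m\phi^m$ is continuous on the Fr\'echet space $\R^\N$, and its composition with $M$ is continuous by Lemma \ref{lemmBanach}. The unit vectors tend to zero in $\R^\N$, so $\nz{M(\phi^m)}\to0$, a contradiction.
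\end{proof}

Nuclearity enters through the Gaussian averaging argument of \cite{Minlos,ItoNawata}, which we use in the following form.

\begin{lemm}\label{lemmDominated}
On a nuclear space, every continuous supremum map is dominated.
\end{lemm}

\begin{proof}
Let $M=\sup_n\abs{\eta_n}$ and $\epsilon>0$. Choose a continuous Hilbertian $p$ such that $\Prob(M(\phi)>1)\le\epsilon$ whenever $p(\phi)\le1$. Then choose a continuous Hilbertian $q\ge p$ such that the squared Hilbert--Schmidt norm of $i_{p,q}$ is at most $\epsilon$.

Let $L\subseteq\Phi$ be a finite-dimensional subspace. Take a basis of $L$ consisting of $q$-orthonormal vectors $e_i$ and vectors $z_j$ with $q(z_j)=0$, and take representatives of the $\eta_n$ that are linear on $L$ for each $\omega$. The inequality $M\le q$ fails somewhere on $L$ exactly on the event
\[
B_L=\Big\{\text{for some }n,\ \textstyle\sum_i\eta_n(e_i)^2>1\text{ or }\eta_n(z_j)\ne0\text{ for some }j\Big\}.
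\]
On a separate probability space let $\gamma_R=\sum_ig_ie_i+R\sum_jg'_jz_j$, with independent standard normal coefficients. The mean of $p(\gamma_R)^2$ is at most $\epsilon$, so $M(\gamma_R)>1$ has probability at most $2\epsilon$ on the product space. For fixed $\omega\in B_L$ and all large $R$, some $\eta_n(\gamma_R)$ is a centred normal variable with variance greater than one. The conditional probability of $M(\gamma_R)>1$ then exceeds $1/4$. Fatou's lemma gives $\Prob(B_L)\le8\epsilon$.

Up to null sets, $B_L$ increases with $L$. The essential union of these events therefore has probability at most $8\epsilon$, and its complement serves as $\Omega_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoMain}]
Lemma \ref{lemmNecessary} gives (1)$\Rightarrow$(2), and (2) clearly implies (3) and (4).

(3)$\Rightarrow$(2). Given $\phi$, $\epsilon>0$ and a finite set $F\subseteq[0,T)$, let $\tau$ be the first $t\in F$ with $\abs{X_t(\phi)}>\epsilon$, and $\tau=T$ if there is none. Then
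\[
\Prob\Big(\max_{t\in F}\abs{X_t(\phi)}>\epsilon\Big)\le\Prob(\abs{X_\tau(\phi)}>\epsilon).
\]
On a suitable neighbourhood of zero the right-hand side is at most $\epsilon$, whatever $\tau$ is. Now let $F$ increase to a dense set.

(4)$\Rightarrow$(2). Under (4), $X_T^*$ is a maximal operator. Apply Proposition \ref{propBanach} and Lemmas \ref{lemmBanach} and \ref{lemmProduct}.

(2)$\Rightarrow$(1). For $k\in\N$, Lemma \ref{lemmDominated} gives a continuous Hilbertian $q_k$ and an event $\Omega_k$ with $\Prob(\Omega_k)\ge1-2^{-k}$ such that $X_k^*(\phi)\le q_k(\phi)$ a.s.\ on $\Omega_k$. Choose increasing continuous Hilbertian semi-norms $p_k\ge q_k$ with $i_{q_k,p_k}$ Hilbert--Schmidt, and let $\theta$ be the topology they generate.

Fix $k$. Let $\{e_j\}\subseteq\Phi$ represent an orthonormal basis of $\Phi_{p_k}$, with dual basis $\{f_j\}$. After removing a null set from $\Omega_k$, we have $\sum_jX_k^*(e_j)^2\le\sum_jq_k(e_j)^2<\infty$ on $\Omega_k$. Hence the series
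\[
Y^k_t=\one_{\Omega_k}\sum_jX_t(e_j)f_j,\qquad 0\le t<k,
\]
converges in $\Phi'_{p_k}$ uniformly in $t$, and its sum is continuous (respectively \cadlag). Given $\phi$, put $\phi^m=\sum_{j\le m}f_j[\phi]e_j$. Almost surely on $\Omega_k$ we have $X_k^*(\phi-\phi^m)\le p_k(\phi-\phi^m)\to0$, and so $Y^k_t[\phi]=X_t(\phi)$ for all $t<k$.

Testing on a countable $\theta$-dense set, we see that outside one null set $Y^k_t=Y^l_t$ on $\Omega_k\cap\Omega_l$ for all $k,l$ and $t<k\wedge l$. Almost every $\omega$ lies in all but finitely many $\Omega_k$. For the $\omega$ with both properties put $Y_t(\omega)=Y^k_t(\omega)$, where $k>t$ is any index with $\omega\in\Omega_k$, and put $Y=0$ elsewhere. Taking the least such $k$ shows that $Y_t$ is measurable. This is the required version, and it has the path property in the last sentence of the theorem.
\end{proof}

Let us compare this with earlier work. The implication (2)$\Rightarrow$(1) is due to Martias \cite{Martias} for separable $\Phi$, and the part of the proof in \cite{FM} that follows Lemma 3.5 there is an argument for it in general. The implication (4)$\Rightarrow$(1) contains the theorems for nuclear Fr\'echet spaces and their countable inductive limits \cite{Mitoma,Fouque}, and it needs neither metrizability nor a representation as a countable inductive limit. Condition (3) differs from the hypothesis of \cite[Theorem 3.2]{FM} only in that stopping times replace deterministic times. We show next that this difference is essential.

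\section{The Spaces on Which the Regularization Theorem Holds}\label{secSpaces}

Consider the following two properties of a locally convex space $\Phi$. In both, $X$ ranges over the cylindrical processes on all probability spaces, and each has an obvious \cadlag{} form.
\begin{itemize}[leftmargin=3.2em]
\item[(R)] Every scalarly continuous $X$ such that $\{X_t:t\le T\}$ is equicontinuous for all $T$ has a regular continuous version.
\item[(R$^+$)] Every scalarly continuous $X$ such that $X_t$ is continuous for a dense set of $t$ has a regular continuous version.
\end{itemize}
Property (R) is the assertion of \cite[Theorem 3.2]{FM} for the space $\Phi$.

\begin{theo}\label{theoAllSpaces}
For every nuclear space $\Phi$, properties (R) and (R$^+$) are equivalent, and so are their \cadlag{} forms. The continuous forms hold if and only if every separable maximal operator on $\Phi$ is continuous.
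\end{theo}

\begin{theo}\label{theoConverse}
Let $\Phi$ be a quasi-(LB)-space, not assumed to be nuclear. Each of (R), (R$^+$) and their \cadlag{} forms holds if and only if $\Phi$ is nuclear and barrelled.
\end{theo}

The proofs rest on two constructions that are valid for every $\Phi$. The first produces equicontinuity by a random time change.

\begin{lemm}\label{lemmTimeChange}
Let $X$ be scalarly continuous (respectively \cadlag), with $X_t$ continuous for a dense set of $t$, and let $T>0$. On $\Omega\times[0,1]$ there is a scalarly continuous (respectively \cadlag) cylindrical process $Z$ such that $\{Z_t:t\ge0\}$ is equicontinuous and $Z_2^*\ge X_T^*$.
\end{lemm}

\begin{proof}
Let $D\subseteq[0,T]$ be a countable dense set of times $d$ at which $X_d$ is continuous. Let $\nu$ be a probability measure on $D$ that charges every point. Its distribution function is strictly increasing on $[0,T]$, so its quantile function $c:[0,1]\to[0,T]$ is a continuous non-decreasing surjection.

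Let $\sigma(u)=2\operatorname{dist}(u,\mathbb Z)$ in the continuous case, and let $\sigma(u)$ be the fractional part of $u$ in the \cadlag{} case. Denote by $U$ the coordinate on $[0,1]$, with Lebesgue measure, and put
\[
Z_t(\phi)=X_{c(\sigma(t+U))}(\phi).
\]
These processes have the required paths, and $Z_2^*\ge X_T^*$. For each $t$ the variable $\sigma(t+U)$ is uniform on $[0,1]$, so
\[
\nz{Z_t(\phi)}=\sum_{d\in D}\nu(\{d\})\,\nz{X_d(\phi)} .
\]
The right-hand side does not depend on $t$, and it is a uniformly convergent series of continuous functions of $\phi$.
\end{proof}

\begin{lemm}\label{lemmCurve}
Every separable maximal operator $M$ equals $X_2^*$ for some scalarly continuous cylindrical process $X$ such that $X_t$ is continuous for a dense set of $t$.
\end{lemm}

\begin{proof}
Write $M=\sup_n\abs{\eta_n}$. We may add to the sequence $\{\eta_n\}$ all its convex combinations with rational coefficients. Let $\{\phi_i\}$ be dense for the pseudo-metric of $M$, and put
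\[
y_n=\Big(\frac{2^{-i}\eta_n(\phi_i)}{1+M(\phi_i)}\Big)_{i\in\N}\in Q:=\prod_i[-2^{-i},2^{-i}]\subseteq\ell^2 .
\]
Outside a null set, which we discard, the closure $K(\omega)$ of $\{y_n(\omega):n\in\N\}$ is compact and convex. Let $\Pi_\omega$ be the nearest-point projection onto $K(\omega)$, a continuous map. For fixed $z$, the point $\Pi_\omega z$ is measurable in $\omega$: it is the limit of any minimizing sequence, and such a sequence can be chosen measurably among the $y_n(\omega)$.

Let $\Delta\subseteq[0,1]$ be the Cantor set and $\kappa:\Delta\to Q$ a continuous surjection. In each component $(a,b)$ of $[0,1]\setminus\Delta$, call the points $a+2^{-j}(b-a)$ and $b-2^{-j}(b-a)$, $j\ge1$, \emph{nodes}. For a node $t$, let $t'$ be a nearest point of $\Delta$, and let $n(t)$ be the first $n$ with $\|y_n-\Pi_\omega\kappa(t')\|<\abs{t-t'}$. Put $X_t=\eta_{n(t)}$. This map is continuous, because
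\[
\nz{X_t(\phi)}\le\Prob(n(t)>m)+\sum_{n\le m}\nz{\eta_n(\phi)}\qquad\text{for every }m .
\]
Interpolate linearly between consecutive nodes. This defines continuous maps $X_t$ for all $t\in[0,1]\setminus\Delta$, with $\sup_t\abs{X_t(\phi)}\le M(\phi)$ a.s.

If $t\notin\Delta$ tends to $t_0\in\Delta$, then the nodes adjacent to $t$ and their nearest points in $\Delta$ also tend to $t_0$. So the interpolated path $y_{n(t)}$ tends to $\Pi_\omega\kappa(t_0)$. Thus each $X(\phi_i)$ extends continuously to $[0,1]$. Since $\Pi_\omega\kappa(\Delta)=K(\omega)$, the supremum of its modulus is $M(\phi_i)$.

For any $\phi$ there are indices $i_k$ with $M(\phi-\phi_{i_k})\to0$ a.s. Then $X(\phi_{i_k})\to X(\phi)$ uniformly, so the same two facts hold for $\phi$. The extension is linear in $\phi$. Finally, extend $X$ to $[0,\infty)$ by reflection at the integers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoAllSpaces}]
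Clearly (R$^+$) implies (R). Assume (R), in either form, and let $X$ be as in (R$^+$). The process $Z$ of Lemma \ref{lemmTimeChange} has a regular version, so $Z_2^*$ is continuous by Lemma \ref{lemmNecessary}. Hence $X_T^*$ is continuous for every $T$, and Theorem \ref{theoMain} gives (R$^+$).

By Lemmas \ref{lemmCurve} and \ref{lemmNecessary}, (R$^+$) implies that every separable maximal operator is continuous. For the converse, let $X$ be as in the continuous form of (R$^+$). Let $D$ be a countable dense set of times $d$ at which $X_d$ is continuous. All the $X_d$ are continuous for a single weaker countably Hilbertian topology, in which we choose a dense sequence $\{\phi_i\}$. Every $X_t(\phi)$ is then measurable for the completion of the countably generated $\sigma$-algebra $\mathscr G=\sigma(X_d(\phi_i):d\in D,\,i\in\N)$. So $\phi\mapsto X(\phi)$ takes values in the separable metric space $L^0(\mathscr G;C[0,T])$. Thus $X_T^*$ is a separable maximal operator, and Theorem \ref{theoMain} applies.
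\end{proof}

\begin{proof}[Proof of Theorem \ref{theoConverse}]
Sufficiency is contained in Theorem \ref{theoMain}. Conversely, each of the four properties implies that every scalarly continuous equicontinuous process has a regular \cadlag{} version. We use only this consequence.

\textbf{Step 1.} \emph{Every separable lower semicontinuous semi-norm $r$ is bounded by a continuous separable Hilbertian semi-norm.}

By the Hahn--Banach theorem and separability, $r=\sup_n\abs{f_n}$ for some $f_n\in\Phi'$. So $r$ is a deterministic separable maximal operator. Lemmas \ref{lemmCurve} and \ref{lemmTimeChange} give a scalarly continuous equicontinuous process $Z$ with $Z_2^*\ge r$. By Lemma \ref{lemmNecessary}, $Z_2^*$ is dominated, which proves the claim.

\textbf{Step 2.} \emph{For every continuous separable Hilbertian $p$ there is a continuous Hilbertian $q\ge p$ with $i_{p,q}$ Hilbert--Schmidt.}

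Let $W$ be the centred Gaussian cylindrical random variable with $\Exp W(\phi)^2=p(\phi)^2$, regarded as a constant process. Lemma \ref{lemmNecessary} gives $q$, which we may take larger than $p$, and an event $\Omega_0$ with $\Prob(\Omega_0)\ge1/2$ such that $\abs{W(\phi)}\le q(\phi)$ a.s.\ on $\Omega_0$. If $e_1,\dots,e_m\in\Phi$ are $q$-orthonormal, then $\sum_jW(e_j)^2\le1$ a.s.\ on $\Omega_0$. Denoting by $\lambda_j$ the eigenvalues of the covariance matrix of the $W(e_j)$, we get
\[
\frac1{2e}\le\Exp\exp\Big(-\sum_jW(e_j)^2\Big)=\prod_j(1+2\lambda_j)^{-1/2}\le\Big(1+2\sum_jp(e_j)^2\Big)^{-1/2}.
\]
Hence $\sum_jp(e_j)^2\le2e^2$, as required.

\textbf{Step 3.} \emph{Every lower semicontinuous semi-norm $r$ is separable.}

Otherwise there are $\delta>0$ and an uncountable set $E$ whose points are at mutual $r$-distance greater than $\delta$. Choose $\alpha$ recursively so that each $E\cap C_{\alpha|k}$ is uncountable, and pick distinct $\phi_k\in E\cap C_{\alpha|k}$. By \eqref{eqDiagonal}, the sequence $\{\phi_k\}$ is bounded.

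For $i<j$ choose $f_{ij}\in\Phi'$ with $\abs{f_{ij}}\le r$ and $f_{ij}[\phi_i-\phi_j]>\delta$. Put
\[
r_1(\phi)=\sup_{i<j}\epsilon_j\abs{f_{ij}[\phi]},\qquad\epsilon_j=(\log(j+2))^{-1/4}.
\]
This semi-norm is lower semicontinuous, and it is separable because it is induced by a map into $c_0$. By Steps 1 and 2, $r_1\le p\le q$ with $i_{p,q}$ of finite Hilbert--Schmidt norm $h$. The points $\phi_1,\dots,\phi_m$ are $\delta\epsilon_m$-separated for $p$.

Let $R=\sup_kq(\phi_k)$ and $u=\delta\epsilon_m/(4R)$. At most $h^2u^{-2}$ singular values of $i_{p,q}$ exceed $u$. So in $\Phi_p$ the points lie within distance $Ru$ of a ball of radius $R$ in a subspace of dimension at most $h^2u^{-2}$. Their projections onto this subspace are $2Ru$-separated, and comparison of volumes gives
\[
\log m\le h^2u^{-2}\log(1+1/u)\le h^2u^{-3}=O\big((\log m)^{3/4}\big).
\]
This is false for large $m$.

Steps 1 and 3 show that $\Phi$ is barrelled, and together with Step 2 they show that it is nuclear.
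\end{proof}

Step 2 is the classical argument for the converse of Minlos' theorem (see \cite{OT}). The use of the Cantor set to reach separable semi-norms is related to Kalton's closed graph theorem \cite{Kalton}. For processes with values in a Fr\'echet space, a characterization of nuclearity by path regularity was given by Fernique \cite{Fernique94}.

\section{A Counterexample on a Complete Ultrabornological Nuclear Space}\label{secCounter}

Outside the class of quasi-(LB)-spaces, barrelledness is not sufficient, even in the presence of the other usual hypotheses.

\begin{theo}\label{theoCounter}
There exist a separable, complete, ultrabornological (hence barrelled and reflexive) nuclear space $\Phi$ and a $\Phi'_\beta$-valued process $X$ such that:
\begin{enumerate}
\item $X$ is scalarly continuous, each $X_t$ has a Radon law, and the maps $\phi\mapsto X_t[\phi]$, $t\ge0$, are equicontinuous from $\Phi$ into $L^0$;
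\item almost every path of every $\Phi'$-valued version of $X$ is weakly unbounded on $[0,2]$.
\end{enumerate}
\end{theo}

The process will come from the next lemma. Fix continuous functions $h_n:\R\to[0,1]$, $n\ge1$, with maximum $1$ and support in $(2^{-n-1},2^{-n})$.

\begin{lemm}\label{lemmBumps}
Let $\eta_n$ be continuous cylindrical random variables such that $\eta_n(\phi)\to0$ a.s.\ for each $\phi$, and let $\tau$ be uniform on $[0,1]$. Then $X_t=\sum_nh_n(t-\tau)\eta_n$ is scalarly continuous, $\{X_t:t\ge0\}$ is equicontinuous, and $X_T^*=\sup_n\abs{\eta_n}$ for $T\ge2$.
\end{lemm}

\begin{proof}
The supports are disjoint, so for each $\phi$ the series a.s.\ converges uniformly in $t$ and has the stated supremum. The terms with $n\ge m$ vanish unless $0<t-\tau<2^{-m}$. Hence $\nz{X_t(\phi)}\le2^{-m}+\sum_{n<m}\nz{\eta_n(\phi)}$ for all $t$ and $m$.
\end{proof}

We now build the space. Its pieces are the sequence spaces in K\"othe's example of an incomplete quotient \cite[\S31]{Kothe}, placed along every branch of a binary tree.

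Let $\W$ be the set of finite binary words and let $\Gamma=\{0,1\}^\N$. For $x\in\Gamma$ and $n\ge0$, let $[x]_n$ be the set of words that begin with $x|n$. The sets $E_{x,n}=[x]_n\setminus[x]_{n+1}$ partition $\W$. Write $\R^E$ for a product of lines and $\R^{(E)}$ for a locally convex direct sum of lines, and put
\[
U_x=\bigoplus_{n\ge0}\R^{E_{x,n}},\qquad V_x=\prod_{n\ge0}\R^{(E_{x,n})},\qquad H=\R^{(\W)} .
\]
These are complete bornological nuclear spaces, continuously included in $\R^\W$. A function belongs to $U_x$ if it vanishes on some $[x]_n$, and to $V_x$ if it has finite support outside each $[x]_n$. Thus $U_x\cap V_x=H$.

Multiplication by an indicator $\one_W$, $W\subseteq\W$, is continuous on each of these spaces. If $W$ is disjoint from some $[x]_n$, it is also continuous from $\R^\W$ into $U_x$ and from $V_x$ into $H$. We use these facts without further mention. Define
\[
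\Phi=\Big\{(u_x,v_x)_{x\in\Gamma}\in\prod_{x\in\Gamma}(U_x\times V_x):u_x+v_x\text{ does not depend on }x\Big\},
\]
and let $\pi:\Phi\to\R^\W$ give the common sum. As a closed subspace of the product, $\Phi$ is complete and nuclear.

The kernel of $\pi$ is the image of the continuous map $J:H^\Gamma\to\Phi$, $J(k)=(k_x,-k_x)_x$. For $y\in\Gamma$ we define a continuous linear map $L_y:V_y\to\Phi$ with $\pi L_yg=g$. Its coordinate at $y$ is $(0,g)$. Its coordinate at $x\ne y$ is $(g\one_{[y]_n},\,g-g\one_{[y]_n})$, where $n$ is the least integer with $x|n\ne y|n$. Finally, let $G=\sum_{y\in\Gamma}V_y\subseteq\R^\W$ be the algebraic sum.

\begin{lemm}\label{lemmRange}
For each $\phi\in\Phi$, the set $\Sigma(\phi)=\{x:\pi\phi\notin U_x\}$ is finite. Moreover, $\pi(\Phi)=G$ and $\Phi$ is separable.
\end{lemm}

\begin{proof}
Put $g=\pi\phi$. For each $x$ we have $g=v_x$ on some $[x]_n$, and $v_x\in U_z$ for all $z\ne x$. So the neighbourhood $\{z:z|n=x|n\}$ of $x$ meets $\Sigma(\phi)$ at most in $x$. By compactness of $\Gamma$, the set $\Sigma(\phi)$ is finite.

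If it is empty, K\"onig's lemma gives $g\in H$. Otherwise, partition $\W$ into sets $W_y\supseteq[y]_n$, $y\in\Sigma(\phi)$, with $n$ large. Then $g\one_{W_y}\in U_z$ for all $z\ne y$, and K\"onig's lemma gives $g\one_{W_y}\in V_y$. Thus $\pi(\Phi)\subseteq G$, and the maps $L_y$ give the reverse inclusion.

It follows that $\Phi=\ker\pi+\sum_yL_y(V_y)$. Since $H$ is dense in each $V_y$, the subspace $\pi^{-1}(H)$ is dense in $\Phi$. This subspace is a continuous image of $H\times H^\Gamma$, which is separable because it is a product of continuum many separable spaces.
\end{proof}

The next lemma uses a localization argument of the kind employed by Gilioli \cite{Gilioli}.

\begin{lemm}\label{lemmLocal}
Let $r$ be a semi-norm on $G$ that is continuous on each $V_y$. Then $r(g)\le c\max_{w\in\Lambda}\abs{g(w)}$ for some constant $c$ and some finite set $\Lambda\subseteq\W$.
\end{lemm}

\begin{proof}
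For each $y$ there is $n(y)$ such that $r$ vanishes on the elements of $V_y$ supported by $[y]_{n(y)}$. By compactness of $\Gamma$, finitely many of the sets $[y]_{n(y)}$ cover all words outside a finite set $\Lambda$. So $r$ vanishes on the elements of $H$ that vanish on $\Lambda$. Any $g\in V_y$ that vanishes on $\Lambda$ is the sum of such an element and an element supported by $[y]_{n(y)}$, whence $r(g)=0$. Therefore $r(g)=r(g\one_\Lambda)$ for all $g\in G$.
\end{proof}

\begin{lemm}\label{lemmBorn}
The space $\Phi$ is bornological.
\end{lemm}

\begin{proof}
Let $p$ be a semi-norm on $\Phi$ that is bounded on bounded sets. We show that it is continuous.

\textbf{Step 1.} Each $x\in\Gamma$ has a neighbourhood $O_x$ such that $p(Jk)=0$ whenever $k\in H^\Gamma$ is supported by $O_x\setminus\{x\}$. Otherwise there would be $k^n$, supported by shrinking punctured neighbourhoods of $x$, with $p(Jk^n)=n$. This is impossible because $k^n\to0$. Choose a finite set $F$ such that the $O_x$, $x\in F$, cover $\Gamma$. Then $p(Jk)=0$ whenever $k$ vanishes on $F$, so $p(\phi)$ depends only on the coordinates of $\phi$ in $F$.

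Thus $p$ induces a semi-norm $\bar p$ on the projection $\Phi_F$ of $\Phi$ into $\prod_{x\in F}(U_x\times V_x)$, and it suffices to prove that $\bar p$ is continuous. By Lemma \ref{lemmRange}, $\Phi_F$ consists of all families $(u_x,v_x)_{x\in F}$ with a common sum that belongs to $G$. We record the following fact.

\begin{itemize}[leftmargin=2.5em]
\item[$(*)$] If $R:V_y\to\Phi_F$ is linear and continuous, and $Rg$ has common sum $g\one_{W'}$ for a fixed $W'\subseteq\W$, then $\bar p\circ R$ is continuous.
\end{itemize}

Indeed, the coordinates of $L_y(g\one_{W'})$ outside $F$ complete $R$ to a continuous linear map $V_y\to\Phi$, and $V_y$ is bornological.

\textbf{Step 2.} Partition $\W$ into sets $W_x\supseteq[x]_n$, $x\in F$, with $n$ large. Fix $x\in F$ and write $W=W_x$. It is enough to show that $\phi\mapsto\bar p(\phi\one_W)$ is continuous on $\Phi_F$, where $\one_W$ multiplies every coordinate. Define maps into $\Phi_F$ as follows:
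\begin{itemize}
\item for $g\in V_x$, $R_1g$ has coordinate $(0,g\one_W)$ at $x$ and $(g\one_W,0)$ elsewhere;
\item for $g\in G\cap U_x$, $R_2g$ has all coordinates equal to $(g\one_W,0)$;
\item for $k\in H$ and $z\in F$, $J_zk$ has coordinate $(-k,k)$ at $z$ and zero elsewhere.
\end{itemize}
For $\phi=(u_z,v_z)_{z\in F}\in\Phi_F$ we have $u_x\in G\cap U_x$ and
\[
\phi\one_W=R_1v_x+R_2u_x+\sum_{z\in F\setminus\{x\}}J_z(v_z\one_W).
\]
The semi-norm $\bar p\circ R_1$ is continuous by $(*)$. For $z\ne x$, the map $v_z\mapsto v_z\one_W$ is continuous into $H$, and every semi-norm on $H$ is continuous.

It remains to treat $R_2$. For each $m$, the set $W\cap E_{x,m}$ is disjoint from some $[z]_l$ for every $z\in F$. So by $(*)$ the semi-norm $g\mapsto\bar p(R_2(g\one_{E_{x,m}}))$ on $G$ is continuous on each $V_y$. Lemma \ref{lemmLocal} gives constants $c_m$ and finite sets $\Lambda_m\subseteq E_{x,m}$ such that
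\[
\bar p(R_2u)\le\sum_mc_m\max_{w\in\Lambda_m}\abs{u(w)},\qquad u\in G\cap U_x .
\]
The right-hand side is a continuous semi-norm on the direct sum $U_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoCounter}]
A complete bornological space is ultrabornological, and a complete barrelled nuclear space is reflexive. So $\Phi$ has the stated properties.

Let $\xi$ be uniformly distributed on $\Gamma$, and put $\eta_n(\phi)=(\pi\phi)(\xi|n)$. Each $\eta_n$ is a $\Phi'$-valued random variable with finitely many values. For fixed $\phi$ we have $\xi\notin\Sigma(\phi)$ a.s., and then $\eta_n(\phi)=0$ for all large $n$. Let $X$ be the process of Lemma \ref{lemmBumps}. Each $X_t$ takes its values in countably many lines of $\Phi'$, so it has a Radon law. This proves (1).

Let $Y$ be any $\Phi'$-valued version of $X$. Since $\Phi$ is separable, almost surely $Y_t=X_t$ for all rational $t$. Fix such an $\omega$ and put $y=\xi(\omega)$. Define $g\in V_y$ by $g(y|n)=n$ for all $n$, and $g=0$ elsewhere. For $\phi=L_yg$ we get
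\[
Y_t(\omega)[\phi]=\sum_nn\,h_n(t-\tau(\omega))
\]
at all rational $t$. This is unbounded on $[0,2]$, which proves (2).
\end{proof}

\begin{rema}
The example contradicts Theorem 3.2 and Corollaries 3.11 and 3.12 of \cite{FM}. It also contradicts Theorem 3.2 of \cite{FM2}, because the Sazonov topology of a nuclear space is its original topology. The proofs break down at two applications of the closed graph theorem. In \cite[Lemma 3.5]{FM} it is applied on a completion $\widetilde{\Phi_\theta}$, but $X(\phi)$ need not have a continuous version for $\phi$ in that completion. In \cite[Proposition 3.10]{FM} it is applied to a map from a locally convex inductive limit into a space of processes that is not locally convex. Theorem \ref{theoMain} restores the conclusions for the classical spaces of test functions and distributions.
\end{rema}

\section{Applications to Processes with Finite Moments}\label{secMoments}

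On an arbitrary barrelled nuclear space, integrability can take the place of the quasi-(LB) hypothesis.

\begin{theo}\label{theoMoments}
Let $\Phi$ be a barrelled nuclear space. Let $X$ be scalarly continuous (respectively \cadlag), with $X_t$ continuous for a dense set of $t$.
\begin{enumerate}
\item $X$ has a regular continuous (respectively \cadlag) version $Y$ if and only if, for all $T,\epsilon>0$, there is an event $\Omega_0$ with $\Prob(\Omega_0)\ge1-\epsilon$ such that $\Exp(\one_{\Omega_0}X_T^*(\phi))<\infty$ for all $\phi$.
\item Let $r\ge1$ and suppose that $\Exp X_T^*(\phi)^r<\infty$ for all $T$ and $\phi$. Then for each $T$ there is a continuous Hilbertian semi-norm $q$ such that $Y$ is continuous (respectively \cadlag) in $\Phi'_q$ on $[0,T)$ and $\Exp\sup_{t<T}q'(Y_t)^r<\infty$.
\end{enumerate}
\end{theo}

\begin{proof}
(1) Necessity follows from Lemma \ref{lemmNecessary}. Conversely, $X_T^*$ is a maximal operator, so the finite semi-norm $p(\phi)=\Exp(\one_{\Omega_0}X_T^*(\phi))$ is lower semicontinuous by monotone convergence. It is therefore continuous. Since $\nz{X_T^*(\phi)}\le\epsilon+p(\phi)$, Theorem \ref{theoMain} applies.

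(2) In the same way, $\|X_T^*(\phi)\|_{L^r}\le p(\phi)$ for a continuous Hilbertian $p$. Choose $q\ge p$ with $i_{p,q}$ Hilbert--Schmidt, and let $\{e_j\}\subseteq\Phi$ and $\{f_j\}$ be dual orthonormal bases for $q$. For a finite index set $I$ let $\gamma=\sum_{j\in I}g_je_j$, with standard normal $g_j$ independent of each other and of $X$. For each $t<T$,
\[
\Big(\sum_{j\in I}X_t(e_j)^2\Big)^{1/2}=\sqrt{\pi/2}\;\Exp_g\abs{X_t(\gamma)}\le\sqrt{\pi/2}\;\Exp_gX_T^*(\gamma).
\]
By Minkowski's inequality,
\[
\Big\|\sup_{t<T}q'\Big(\sum_{j\in I}X_t(e_j)f_j\Big)\Big\|_{L^r}\le\sqrt{\pi/2}\;\Exp_g\,p(\gamma)\le\sqrt{\pi/2}\,\Big(\sum_{j\in I}p(e_j)^2\Big)^{1/2}.
\]
So $\sum_jX_t(e_j)f_j$ converges in $L^r$ for the supremum norm, and a.s.\ uniformly along a subsequence. As in the proof of Theorem \ref{theoMain}, its sum is a version of $X$ on $[0,T)$. It therefore coincides with $Y$.
\end{proof}

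\begin{coro}
Let $\Phi$ be a barrelled nuclear space and let $X$ be a scalarly continuous (respectively \cadlag) cylindrical process with every $X_t$ continuous. If each $X(\phi)$ is a Gaussian process, or if each $X(\phi)$ is a martingale, then $X$ has a regular continuous (respectively \cadlag) version.
\end{coro}

\begin{proof}
An a.s.\ finite supremum of a Gaussian sequence is integrable \cite{LT}, so Theorem \ref{theoMoments} covers the first case. In the second, $\phi\mapsto\Exp\abs{X_T(\phi)}$ is a lower semicontinuous semi-norm, hence continuous. Doob's inequality then shows that $X_T^*$ is continuous.
\end{proof}

Our last result shows that the first moment cannot be replaced by any smaller one. For instance, the choice $\psi(x)=x/\log(e+x)$ below gives finite moments of every order less than one.

\begin{theo}\label{theoSharp}
Let $\psi:[0,\infty)\to[0,\infty)$ be continuous, concave and strictly increasing, with $\psi(0)=0$ and $\psi(x)/x\to0$ as $x\to\infty$. There exist a metrizable barrelled nuclear space $\Phi$ and a scalarly continuous cylindrical process $X$, with $\{X_t:t\ge0\}$ equicontinuous, such that
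\[
\Exp\,\psi\Big(\sup_{t\ge0}\abs{X_t(\phi)}\Big)<\infty\qquad\text{for all }\phi\in\Phi,
\]
and $X$ has no regular \cadlag{} version.
\end{theo}

\begin{proof}
\textbf{Step 1: the space.} Choose powers of two $1=d_0<d_1<\cdots$ such that, with $b_j=d_j^2$,
\[
b_{j+1}\ge2^jb_j^2,\qquad\psi(b_jd_{j+1})/d_{j+1}\le2^{-j}.
\]
Let $Z_j\subseteq L^1[0,1)$ consist of the functions that are constant on the dyadic intervals of length $1/d_j$. Let $P_0$ be the conditional expectation onto $Z_0$, and for $j\ge1$ let $P_j$ be the difference of the conditional expectations onto $Z_j$ and $Z_{j-1}$. For $\phi=(\phi_n)\in\prod_{n\ge1}Z_n$ and $k\ge1$ put
\[
q_k(\phi)=\sum_{n\ge1}\sum_{j=0}^na_k(n,j)\|P_j\phi_n\|_1,\qquad
a_k(n,j)=\begin{cases}1/b_{n-k},&j\le n-k,\\ b_n^k,&j>n-k.\end{cases}
\]
These norms increase with $k$ and define a Fr\'echet space $F$. The identity of $P_jZ_n$ has nuclear norm at most $d_j$. The quantity $d_ja_k(n,j)/a_{k+1}(n,j)$ is at most $2^{-(n-k-1)}$ if $j<n-k$, and at most $1/d_n\le2^{-n}$ otherwise. It is thus summable over $j\le n$ and $n$, so $F$ is nuclear. Let
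\[
\Phi=\Big\{\phi\in F:\rho(\phi):=\sum_n\int_0^1\psi(\abs{\phi_n(u)})\,du<\infty\Big\},
\]
with the topology induced by $F$. It is a metrizable nuclear space.

\textbf{Step 2: $\Phi$ is barrelled.} The function $\rho$ is subadditive and lower semicontinuous on $F$. Together with the $q_k$, it makes $\Phi$ a complete metrizable topological vector space for a finer topology. By Baire's theorem, a barrel $B$ of $\Phi$ therefore contains a set $\{\rho\le\delta,\ q_k\le\delta\}$.

Call $\phi$ \emph{elementary} if $q_{k+1}(\phi)\le1$ and its only non-zero coordinate is $\phi_n=f\in P_jZ_n$, for some $j\le n$. Let $n$ be large and put $l=n-k-1$. If $j>l$, then $\|f\|_1\le b_n^{-k-1}$, so $q_k(\phi)\le1/b_n$, and $\rho(\phi)\le\psi(1/b_n)$ by Jensen's inequality. If $j\le l$, then $\|f\|_1\le b_l$, so $f$ is an absolutely convex combination of the functions $b_ld_{l+1}\one_I$, where $I$ is dyadic of length $1/d_{l+1}$. Placed in the $n$-th coordinate, each of these functions satisfies
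\[
\rho\le2^{-l},\qquad q_k\le2(l+2)\,b_l/b_{l+1}\le2(l+2)2^{-l}.
\]
In both cases $\phi\in B$ once $n$ is large enough. The remaining elementary vectors form a bounded set in a finite-dimensional subspace. So some multiple $cB$ contains all elementary vectors. Their closed absolutely convex hull in $\Phi$ is $\{q_{k+1}\le1\}$, and hence $B$ is a neighbourhood of zero.

\textbf{Step 3: the process.} Let $\xi$ be uniform on $[0,1)$ and put $\eta_n(\phi)=\phi_n(\xi)$. Then $\Exp\sum_n\psi(\abs{\eta_n(\phi)})=\rho(\phi)<\infty$, so $\eta_n(\phi)\to0$ a.s. The process $X$ of Lemma \ref{lemmBumps} is scalarly continuous and equicontinuous, and $\Exp\,\psi(\sup_t\abs{X_t(\phi)})\le\rho(\phi)$.

Let $\phi^n$ have the constant function $1$ in the $n$-th coordinate and zero elsewhere. For $n\ge k$ we have $q_k(\phi^n)=1/b_{n-k}$, so $\phi^n\to0$ in $\Phi$. But $X_2^*(\phi^n)=1$ for all $n$. By Lemma \ref{lemmNecessary}, $X$ has no regular \cadlag{} version.
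\end{proof}

\end{document}
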